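\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ov}{\overline}

\begin{document}

\title[K\"ahler-like and G-K\"ahler-like metrics]{On Hermitian Metrics that are both K\"ahler-like and G-K\"ahler-like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zheng proved that a Hermitian metric is K\"ahler if its Hermitian and Riemannian curvature tensors both have the K\"ahler symmetries, provided that the manifold is compact or of dimension at most three. Zhao and Zheng later removed this proviso. We give a short, self-contained proof that works on every Hermitian manifold. If $T$ is the torsion of the Hermitian connection, a Riccati equation shows that the operators $T(X,\cdot)$ are nilpotent, and a zero of a vector field on a sphere then forces them to vanish.
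\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M^n,g)$ carries the Hermitian (Chern) connection $D$ and the Riemannian (Levi-Civita) connection $\nabla$. They coincide exactly when $g$ is K\"ahler, and one may ask how much of this can be read off from their curvature tensors $R^h$ and $R$. Following earlier work of Gray \cite{Gray}, Yang and Zheng \cite{YZ} singled out two conditions, each saying that one of these tensors has the symmetries found in the K\"ahler case.

\begin{definition}[\textbf{K\"ahler-like and G-K\"ahler-like}]
Let $X,Y,Z,W$ range over all tangent vectors of type $(1,0)$. The metric $g$ is \emph{K\"ahler-like} if $R^h_{X\ov YZ\ov W}=R^h_{Z\ov YX\ov W}$, and it is \emph{G-K\"ahler-like} if $R_{XYZ\ov W}=R_{XY\ov Z\,\ov W}=0$.
\end{definition}

Either condition alone admits compact non-K\"ahler examples, such as the Iwasawa manifold for the first and the Calabi threefolds for the second (see \cite{YZ}). The two together do not:

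\begin{theorem}\label{main}
Every Hermitian metric that is both K\"ahler-like and G-K\"ahler-like is K\"ahler.
\end{theorem}

No compactness, completeness or bound on the dimension is assumed. A special case is the first theorem of \cite{YZ}:

\begin{theorem}\label{equal}
Every Hermitian metric with $R=R^h$ is K\"ahler.
\end{theorem}

Theorem \ref{main} was conjectured in \cite{YZ}, and proved there when $M$ is compact or $n\leq 3$ (\cite[Theorem 1.2]{YZ}). The general case is due to Zhao and Zheng \cite[Theorem 5]{ZZ}, as part of a theorem on pairs of K\"ahler-like connections in a two-parameter family. For related rigidity results we refer to Angella--Otal--Ugarte--Villacampa \cite{AOUV}, Lafuente--Stanfield \cite{LS} and J.~Yang \cite{JY}. Lin and Ren \cite{LR} recently showed that the torsion of a compact K\"ahler-like manifold satisfies the Jacobi identity, a fact we will not need.

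So the statements above are known, and the contribution of this article is the proof. Let $2T$ be the torsion of $D$, and let $L_X=T(X,\cdot)$ act on vectors of type $(1,0)$. We compute just two curvature expressions, $R(X,Y)Y$ and $R_{XY\ov X\,\ov Y}$, and use them as follows.
\begin{enumerate}
\item The second expression gives $\tr L_X=0$, and the first is a Riccati equation which propagates this to all powers of $L_X$. So every $L_X$ is nilpotent.
\item If $L_X^*X=0$, the second expression gives $\ker L_X\subseteq\ker L_X^*$. A nilpotent operator with this property is zero.
\item If $T\neq0$, there is an $X$ with $L_X\neq0$ and $L_X^*X=0$, since $X\mapsto L_X^*X$ is an even vector field on a sphere.
\end{enumerate}

The proof in \cite{YZ} treats $n=3$ by a case analysis of the torsion components. For compact $M$ it applies the maximum principle to $|T|^2$, proves a common kernel theorem for anticommuting matrices, and then removes one direction at a time. Steps (1)--(3) replace all of this. They are the same in every dimension, and they involve no Bochner formula and no second derivative of $T$. They also use none of the theory of the other connections studied in \cite{ZZ}, although we have not made a line-by-line comparison with the part of that paper which treats the pair $D,\nabla$.

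Several ingredients are borrowed. The operators $L_X$ appear in \cite{YZ}. Our Lemmas \ref{holo} and \ref{curv} are special cases of \cite[Lemma 7]{YZ}, and the identities $\tr L_X=\tr L_X^2=0$ are also found in that paper. All of these are proved again below. Lemma \ref{zero} is a classical degree argument, of the kind used by Kaplan--Yorke \cite{KY} for real algebras and by Du\v sek \cite{Dusek} for homogeneous geodesics. Indeed, on a metric Lie algebra $L_X^*X=0$ is the equation of a geodesic vector. What we add is the passage to all powers of $L_X$, and the use of such a vector to finish the proof.

Section 2 expresses $\nabla-D$ through the torsion, and Section 3 derives the two curvature formulas. Theorems \ref{main} and \ref{equal} are proved in Section 4. Section 5, which is not needed for them, recovers the balancedness theorem of \cite{YZ} from the same formulas.

\section{The two connections of a Hermitian manifold}

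All tensors are extended complex multilinearly. Lower case letters $x,y,z,w$ denote arbitrary complex tangent vectors, and capitals $X,Y,Z,W$ denote vectors of type $(1,0)$. We write $\langle\, ,\rangle$ for the bilinear extension of $g$, so that $\langle X,Y\rangle=0$, and we put $(x,y)=\langle x,\ov y\rangle$ and $|x|^2=(x,x)$. Our convention for curvature is $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and $R_{xyzw}=\langle R(x,y)z,w\rangle$, and likewise for $R^h$.

Define the real tensor $T$ by $2T(x,y)=D_xy-D_yx-[x,y]$. We use the following standard properties of the Hermitian connection: $D$ preserves the metric and the types of vectors, $T(X,Y)$ has type $(1,0)$,
\[
T(X,\ov Y)=0,\qquad R^h(X,Y)=0,
\]
and $g$ is K\"ahler if and only if $T=0$. On $T^{1,0}_pM$ we set $L_XY=T(X,Y)$, and we denote by $L_X^*$ the adjoint of $L_X$ with respect to $(\, ,)$.

\begin{lemma}\label{diff}
The tensor $A=\nabla-D$ is given by
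\begin{equation}\label{A}
\langle A_xy,z\rangle=\langle T(y,z),x\rangle-\langle T(x,y),z\rangle-\langle T(z,x),y\rangle .
\end{equation}
In particular,
\begin{equation}\label{Atypes}
A_XY=-T(X,Y),\qquad
\langle A_X\ov Y,\ov Z\rangle=\langle T(\ov Y,\ov Z),X\rangle,\qquad
A_X\ov Y=L_Y^*X+\ov{L_X^*Y}.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $A$ defined by \eqref{A} is skew in $y,z$ and satisfies $A_xy-A_yx=-2T(x,y)$. Thus $D+A$ is metric and torsion-free, so it equals $\nabla$. The first two formulas in \eqref{Atypes} follow from \eqref{A} by inspecting types. The third follows from
\[
\langle A_X\ov Y,\ov Z\rangle=(X,L_YZ)=\langle L_Y^*X,\ov Z\rangle,\qquad
\langle A_X\ov Y,Z\rangle=(L_XZ,Y)=\langle \ov{L_X^*Y},Z\rangle. \qedhere
\]
\end{proof}

\begin{lemma}\label{holo}
If $g$ is K\"ahler-like, then $(D_ZT)(\ov X,\ov Y)=0$ for all $X,Y,Z$.
\end{lemma}

\begin{proof}
The first Bianchi identity for a connection with torsion $2T$ (\cite[Chapter III, Theorem 5.3]{KN}) reads
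\[
\sum_{\rm cyclic}R^h(x,y)z=\sum_{\rm cyclic}\big\{4T(T(x,y),z)+2(D_xT)(y,z)\big\}.
\]
Take $(x,y,z)=(X,Y,\ov Z)$. Both $T$ and its covariant derivatives vanish on pairs of vectors of opposite types, so what remains is
\[
R^h(Y,\ov Z)X-R^h(X,\ov Z)Y=2(D_{\ov Z}T)(X,Y).
\]
The left side is zero by hypothesis. Now take complex conjugates.
\end{proof}

\section{Two formulas for the Riemannian curvature tensor}

\begin{lemma}\label{curv}
On any Hermitian manifold,
\begin{align}
R(X,Y)Y&=-(D_YT)(Y,X)-L_Y^2X, \label{R1}\\
R_{XY\ov X\,\ov Y}&=\langle (D_XT)(\ov X,\ov Y),Y\rangle-\langle (D_YT)(\ov X,\ov Y),X\rangle+Q(X,Y), \label{R2}
\end{align}
where
\begin{equation}\label{Q}
Q(X,Y)=2|L_XY|^2-|L_X^*Y|^2-|L_Y^*X|^2+2\,\mathrm{Re}\,(L_X^*X,L_Y^*Y).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla=D+A$ and $R^h(X,Y)=0$, we have
\begin{equation}\label{RA}
R(X,Y)=(D_XA)_Y-(D_YA)_X+2A_{T(X,Y)}+A_XA_Y-A_YA_X.
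\end{equation}
As $D$ preserves the metric and the types, the first two formulas in \eqref{Atypes} remain true with $A$ and $T$ replaced by $D_xA$ and $D_xT$.

Apply \eqref{RA} to $Y$. The five terms are, in order,
\[
0,\qquad -(D_YT)(Y,X),\qquad -2L_Y^2X,\qquad 0,\qquad L_Y^2X .
\]
This proves \eqref{R1}.

Next apply \eqref{RA} to $\ov X$ and pair the result with $\ov Y$. The first two terms give the derivative terms in \eqref{R2}, and the third gives $2|T(X,Y)|^2$. By \eqref{Atypes}, $A_Y\ov X$ is the conjugate of $A_X\ov Y$. Since $A_X$ and $A_Y$ are skew, the last two terms give
\begin{align*}
-\langle A_Y\ov X,A_X\ov Y\rangle&=-|A_X\ov Y|^2=-|L_X^*Y|^2-|L_Y^*X|^2,\\
\langle A_X\ov X,A_Y\ov Y\rangle&=2\,\mathrm{Re}\,(L_X^*X,L_Y^*Y). \qedhere
\end{align*}
\end{proof}

Let $e_1,\dots,e_n$ be a unitary basis, and put $\xi=\sum_iL_{e_i}^*e_i$. An operator and its adjoint have the same Hilbert--Schmidt norm. So the first three terms of \eqref{Q} cancel when summed over the basis, and we obtain
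\begin{equation}\label{trace}
\sum_{i,j}Q(e_i,e_j)=2|\xi|^2,\qquad (X,\xi)=\sum_i(T(e_i,X),e_i)=-\tr L_X .
\end{equation}

\section{The proofs of Theorems \ref{main} and \ref{equal}}

\begin{lemma}\label{nil}
If $g$ is both K\"ahler-like and G-K\"ahler-like, then $Q=0$ and every $L_Y$ is nilpotent.
\end{lemma}

\begin{proof}
Formula \eqref{R2} and Lemma \ref{holo} give $Q=0$. Hence $\tr L_Y=0$ for all $Y$, by \eqref{trace}.

By \eqref{R1}, the vector $R(X,Y)Y$ has type $(1,0)$. It is therefore zero, because $R_{XYY\ov W}=0$ for all $W$. So \eqref{R1} becomes the Riccati equation
\[
(D_YT)(Y,\cdot)=-L_Y^2 .
\]
Suppose that, for some $k\geq1$, we have $\tr L_Y^k=0$ for all $Y$ at all points. Extend a given $Y\in T^{1,0}_pM$ to a local field of type $(1,0)$ with $DY=0$ at $p$. Then at $p$,
\[
0=Y(\tr L_Y^k)=k\tr\big(L_Y^{k-1}\circ(D_YT)(Y,\cdot)\big)=-k\tr L_Y^{k+1}.
\]
By induction all powers of $L_Y$ are traceless, so $L_Y$ is nilpotent.
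\end{proof}

\begin{lemma}\label{zero}
Let $S$ be the unit sphere of a Hermitian vector space $E$ with $0<\dim E<\infty$. If a smooth map $v:S\to E$ satisfies $(v(X),X)=0$ and $v(e^{\sqrt{-1}\,t}X)=v(X)$ for all $X\in S$ and $t\in\mathbb R$, then $v$ has a zero.
\end{lemma}

\begin{proof}
Otherwise $f=v/|v|$ maps $S$ to itself, and it is homotopic to the identity through the maps $X\mapsto(\cos t)X+(\sin t)f(X)$, $0\leq t\leq\pi/2$. So $f$ has degree one. But $f$ is constant on the circles $e^{\sqrt{-1}\,t}X$, so its Jacobian vanishes everywhere and its degree is zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that $T\neq0$ at a point $p$. Let $N=\{Z\in T^{1,0}_pM: L_Z=0\}$, so that $E=N^\perp$ is non-zero. Consider $v(X)=L_X^*X$, which is unchanged when $X$ is multiplied by a unit scalar. We have
\[
(v(X),Z)=(X,T(X,Z)),
\]
and this vanishes both for $Z\in N$ and for $Z=X$. Thus $v$ maps $E$ to $E$, and Lemma \ref{zero} provides a unit vector $X\in E$ with $L_X^*X=0$.

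For this $X$, the identity $Q=0$ of Lemma \ref{nil} reads
\[
2|L_XY|^2=|L_X^*Y|^2+|L_Y^*X|^2\qquad\text{for all }Y.
\]
Hence $\ker L_X\subseteq\ker L_X^*=(\operatorname{Im}L_X)^\perp$, and so $L_X$ is injective on its own image. Since $L_X$ is nilpotent by Lemma \ref{nil}, that image is zero. Therefore $X\in N\cap E=0$, a contradiction. So $T=0$ and $g$ is K\"ahler.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{equal}}]
If $R=R^h$, then $R(X,Y)=0$, so $g$ is G-K\"ahler-like. The first Bianchi identity for $R$ gives
\[
R^h(X,\ov Y)Z-R^h(Z,\ov Y)X=R(X,Z)\ov Y=0,
\]
so $g$ is also K\"ahler-like. Now apply Theorem \ref{main}.
\end{proof}

\noindent\textbf{Example (Complex Lie groups).}
Both curvature formulas are needed. A left-invariant Hermitian metric on a complex Lie group has $R^h=0$, $DT=0$ and $T=-\frac12[\, ,]$ on left-invariant fields of type $(1,0)$. On the complex Heisenberg group $L_Y^2=0$, so $R(X,Y)Y=0$, although $T\neq0$. On $SO(3,\mathbb C)$, choose the metric so that $T$ is the complex bilinear cross product in a unitary basis. Then $L_X^*Y=Y\times X'$, where $X'$ has the conjugate coordinates of $X$. The identity
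\[
(a\times b)\cdot(c\times d)=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c)
\]
gives $Q=0$. So here $R_{XY\ov X\,\ov Y}=0$, and again $T\neq0$.

\section{Balanced metrics in the compact case}

For completeness, we note that the formulas of Section 3 also give \cite[Theorem 1.3]{YZ}. The argument is that of Yang and Zheng, written as a divergence. Recall that $g$ is \emph{balanced} if its K\"ahler form satisfies $d\omega^{n-1}=0$. This is equivalent to the vanishing of the torsion $1$-form $X\mapsto\tr L_X$ (\cite{Gauduchon}), that is, to $\xi=0$.

\begin{theorem}
On a compact complex manifold, every K\"ahler-like metric and every G-K\"ahler-like metric is balanced.
\end{theorem}

\begin{proof}
By \eqref{trace}, $\xi$ is a global vector field with $\langle\xi,\ov X\rangle=\sum_j\langle T(\ov e_j,\ov X),e_j\rangle$. Put
\[
\delta=\sum_i\langle D_{e_i}\xi,\ov e_i\rangle=\sum_{i,j}\langle(D_{e_i}T)(\ov e_j,\ov e_i),e_j\rangle .
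\]
If $g$ is K\"ahler-like, then $\delta=0$ by Lemma \ref{holo}. If $g$ is G-K\"ahler-like, summing \eqref{R2} over a unitary basis gives $0=-2\delta+2|\xi|^2$. Since $\nabla_x\xi=D_x\xi+A_\xi x+2T(\xi,x)$ and $A_\xi$ is skew, the Riemannian divergence of $\xi$ is
\[
\operatorname{div}\xi=\delta+2\tr L_\xi=\delta-2|\xi|^2 .
\]
This equals $-2|\xi|^2$ in the first case and $-|\xi|^2$ in the second. Integration over $M$ gives $\xi=0$.
\end{proof}

\end{document}
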